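\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eK}{\mathrm{K}}
\newcommand{\eE}{\mathrm{E}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
\textbf{\Large Minimal-Energy Multi-Spin Strings \\
in Spin Chain Sigma Models and in $AdS_5\times S^5$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
We determine the configurations of minimal energy with given spins
$(S_1,S_2,J)$, first in the one-loop spin chain sigma model and then, for all
values of $\la/J^2$, in the classical $AdS_5\times S^5$ string theory. No ansatz
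is assumed, so the result is a sharp lower bound on the energy of every closed
string with these spins. For $S_2=0$ it is saturated by the folded string. For
$S_2>0$ it is saturated by an elliptic string up to an explicit critical curve in
the $(S_1,S_2)$ plane, and by a three-lobed string, generically of genus two,
beyond it. A circular constant-radii string is the ground state only for
$S_1=S_2\le\frac58\sqrt{J^2+7\la/2}$. At large spins the minimal energy
reproduces the Bethe ansatz prediction for an arbitrary ratio $S_1/S_2$.
\end{abstract}
\vspace{1cm}

\newpage
\section{Introduction}

In the AdS/CFT correspondence \cite{Mal} the dimensions of operators with large
charges can be compared with the energies of semiclassical strings
\cite{BMN,GKP}. The basic examples with spin in $AdS_5$ are the folded string
\cite{GKP,FT} and the circular string with two equal spins \cite{FT2}. Both belong
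to a large class of rigid solutions governed by the Neumann and
Neumann-Rosochatius systems \cite{AFRT,ART}.

On the gauge theory side the one-loop dimensions are the energies of an integrable
spin chain \cite{MZ}, whose Bethe equations reproduce the folded string
\cite{BFST}. At long wavelengths the chain becomes a sigma model, which is also a
limit of the string action \cite{MK,KRT}. The version with two $AdS_5$ spins was
derived in \cite{ST}. Ryang \cite{SR} obtained from it the one-loop energies of the
folded $(S,J)$ string and of the constant-radii $(S_1,S_2,J)$ string, and asked
for other types of solution in the three-spin sector.

An ansatz cannot decide which configuration has the lowest energy at given
charges. For $S_2=0$ the folded string is generally taken to be the ground state
\cite{Rev}, although we know of no proof that covers all classical strings. For
$S_1=S_2$ the round circle becomes unstable at large spin \cite{FT2}. Equal-spin
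strings with several lobes were constructed in \cite{LK}, and Tirziu and Tseytlin
\cite{TT} proposed the three-lobed one as the ground state at large spin. Its
energy agrees with the equal-spin case of a large-spin formula which Freyhult, Rej
and Zieme \cite{FRZ} derived from the asymptotic Bethe ansatz for any $S_1/S_2$.
For unequal spins there is an elliptic solution whose energy does not have the
logarithmic growth of that formula \cite{TT}, and there is a perturbative solution
at small spins \cite{Mur}. Elliptic three-spin strings on $S^5$ were studied in
\cite{AFRT,KM}. To our knowledge the string of minimal energy with unequal spins
has not been identified.

We will solve this minimization problem for all $S_1,S_2,J$. In section 2 we
select a two-parameter family of Neumann solutions and show that its members are
distinguished by their spins. In section 3 we prove that they are the ground
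states of the sigma model. In section 4 we show that the same inequality for closed
curves controls the full classical string, and obtain the exact bound
(\ref{main}). Our tools are standard: the relation of the Neumann system to Hill's
equation \cite{Mos}, the conformal map defined by the quasi-momentum \cite{MO}, the
L\"owner-Kufarev variation of slits \cite{Kuf}, and perturbations built from
products of Floquet solutions. What is new is the bound together with the
determination of the strings that saturate it.

\section{The elliptic and three-lobed $(S_1,S_2,J)$ solutions}

The fields of the one-loop sigma model \cite{ST,SR} obey
$|V_0|^2-|V_1|^2-|V_2|^2=1$ and are defined up to a common local phase. With
$\av{f}=\int_0^{2\pi}f\,d\sigma/2\pi$, the energy is $E=J+S_1+S_2+E_1$, where
\begin{equation}
E_1=\frac{\la}{2J}\av{|V_1'|^2+|V_2'|^2-|V_0'|^2+\mathcal{B}^2},\qquad
\mathcal{B}=\im(\bar V_0V_0'-\bar V_1V_1'-\bar V_2V_2').
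\label{ham}\end{equation}
As usual the non-Cartan charges are required to vanish, so that
\begin{equation}
\av{V_i\bar V_j}=\mathrm{diag}(1+s_1+s_2,\,s_1,\,s_2),\qquad s_k=S_k/J.
\label{chg}\end{equation}
Throughout we take $S_1\ge S_2\ge0$ and $S_1>0$.

We will work with real closed curves $X=(X_0,\dots,X_r)$ in the hyperbolic space
$\HH^r$. They satisfy $X\circ X=1$ and $X_0>0$, where $U\circ W=\sum\eta_jU_jW_j$
and $\eta=(1,-1,\dots,-1)$. We define
\begin{equation}
\cD[X]=-\av{X'\circ X'},\qquad M_{ij}=\av{X_iX_j},
\end{equation}
and write $\hat M$ for the block of $M$ with $i,j\ge1$. The Neumann equations are
\begin{equation}
\cH X_j=a_jX_j,\qquad \cH=-\pa_\sigma^2+u(\sigma),\qquad a_0=0,
\label{neu}\end{equation}
with a Lagrange multiplier $u$. For $r=2$ they give a solution
$V_j=X_je^{i\la a_jt/2J^2}$ of the sigma model. It has $\mathcal{B}=0$ and hence
zero total momentum. If $X$ solves (\ref{neu}), then for any other closed curve
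$\tilde X$ an integration by parts gives the exact identity
\begin{equation}
\cD[\tilde X]=\av{u}+\sum_{j\ge1}a_j\tilde M_{jj}+Q(\tilde X-X),\qquad
Q(\xi)=-\sum_j\eta_j\av{\bar\xi_j(\cH-a_j)\xi_j}.
\label{id}\end{equation}

We need the following facts about Hill's operator $\cH$ \cite{MW,MO}. Its periodic
eigenvalues satisfy $\Lambda_0<\Lambda_1\le\Lambda_2<\Lambda_3\le\cdots$, and here
$\Lambda_0=0$ because $X_0>0$. Let $e^{\pm2\pi ip(z)}$ be the Floquet multipliers of
$\cH\psi=z\psi$, with $p(0)=0$ and $p\sim\sqrt z$ at infinity. Then $p$ maps the
upper half plane conformally onto the first quadrant with vertical slits. The slits
are the images of the open spectral gaps and stand at $\re p\in\frac12\mathbb{Z}$.
The Floquet solutions at the ends of a gap have $2\,\re p$ zeros per period, and
$[\Lambda_1,\Lambda_2]$ is the gap with $\re p=1$.

We call a closed solution with $r=2$ a \emph{lowest-mode solution} if
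$a_1=\Lambda_1$, $a_2=\Lambda_2$ and $M=\mathrm{diag}(n_0,n_1,n_2)$ with $n_j>0$. To
describe such solutions we put $A(z)=z(z-a_1)(z-a_2)$ and
\begin{equation}
G=\sum_j\frac{\eta_jX_j^2}{z-a_j}=\frac{(z-\mu_1)(z-\mu_2)}{A},\qquad
\tilde G=1+\sum_j\frac{\eta_jX_j'^2}{z-a_j}.
\label{G}\end{equation}
The signs of the residues give $a_1\le\mu_1\le a_2\le\mu_2$. From (\ref{neu}) we have
$G''=2\tilde G+2(u-z)G$ and $\tilde G'=(u-z)G'$. Therefore
\begin{equation}
\Delta(z)\equiv G\tilde G-\frac14G'^2=\frac{B(z)}{A(z)},\qquad B=(z-b_1)(z-b_2)
\label{del}\end{equation}
does not depend on $\sigma$, and the two Floquet solutions are given by
\begin{equation}
\frac{\psi'}{\psi}=\frac{G'/2+ix}{G},\qquad \chi=\frac{G}{\psi},\qquad x^2=\Delta(z).
\label{flo}\end{equation}
We choose the sign of $x$ so that $p=\av{x/G}$. Differentiating the Riccati equation
for $\psi'/\psi$ with respect to $z$, multiplying by $G$ and averaging, we find
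\begin{equation}
p_z=\frac{\av G}{2x}=\frac{P}{2\sqrt{AB}},\qquad P\equiv A\av G=(z-c_1)(z-c_2).
\label{dp}\end{equation}
The $1/z^2$ terms of the averages of (\ref{del}) and (\ref{G}) yield
\begin{equation}
\cD=b_1+b_2-c_1-c_2,\qquad \cD+a_1n_1+a_2n_2=\ell\equiv b_1+b_2-a_1-a_2.
\label{ell}\end{equation}

At $z=\mu_2>a_2$ we have $\Delta=-G'^2/4\le0$, so the zeros of $B$ are real and
$b_1\le\mu_2\le b_2$. Moreover $B(a_2)>0$. Indeed, if $a_1<a_2$, then $B\ge0$ on
$(a_1,a_2)$ because $p_z$ is imaginary there, while $B(a_2)=0$ would make $p$
unbounded since $P(a_2)\ne0$. If $a_1=a_2$, then
$B(a_2)=a_2(X_1X_2'-X_2X_1')^2>0$. Thus $a_2<b_1$, and the only gaps that can be open
are $g_1=[a_1,a_2]$ and $g_2=[b_1,b_2]$. Their images are slits at $\re p=1$ and
$\re p=\kappa>1$, with heights $h_1,h_2\ge0$ and tips $p(c_i)$, $c_i\in g_i$. If
$h_2>0$, then $2\kappa$ is an integer. By the uniqueness of the conformal map,
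$(h_1,h_2,\kappa)$ determine all of $a_j,b_k,c_k$.

The residues of $\av G$ give
\begin{equation}
n_0=\frac{c_1c_2}{a_1a_2},\qquad
n_1=\frac{(c_1-a_1)(c_2-a_1)}{a_1(a_2-a_1)},\qquad
n_2=\frac{(a_2-c_1)(c_2-a_2)}{a_2(a_2-a_1)},
\label{mom}\end{equation}
with $n_0=1+n_1+n_2$. As $h_1\to0$ we have $(c_1-a_1)/(a_2-a_1)\to\frac12$, so that
$n_1-n_2\to0$. This limit gives the correct moments at $a_1=a_2$. In that case the
force is central and the curve winds once around the origin. Its radius is either
constant or has $2\kappa\ge3$ equally spaced minima, located at the zeros of
$G(b_1)\propto\psi^2$. The resulting rotational symmetry implies $n_1=n_2$.

Conversely, given the slits, the Schwarz-Christoffel formula provides a map of the
form (\ref{dp}), whose parameters depend continuously on the slits. For $h_1>0$ we
recover the curve from $X_j^2=\eta_j\,\mathrm{Res}_{a_j}G$ and from (\ref{del}) at
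$z=\mu_k$, which reads
\begin{equation}
(\mu_2-\mu_1)^2\mu_k'^2=-4A(\mu_k)B(\mu_k),\qquad \mu_k\in g_k.
\label{sep}\end{equation}
Two cases will be needed.

For $h_2=0$ the coordinate $\mu_2=b_1=b_2=c_2$ is constant, and we obtain the
\emph{elliptic solution}
\begin{equation}
X=\left(\sqrt{\frac{\beta}{1-q}}\,\mathrm{dn}\,\alpha\sigma,\;
\sqrt{\frac{\beta-1+q}{1-q}}\,\mathrm{cn}\,\alpha\sigma,\;
\sqrt{\beta-1}\,\mathrm{sn}\,\alpha\sigma\right),\qquad \alpha=\frac{2\eK}{\pi}.
\label{eli}\end{equation}
Here $\eK,\eE$ are the complete elliptic integrals with parameter $0\le q<1$, and
$(a_1,a_2,c_1,c_2)=\alpha^2(1-q,\,1,\,\eE/\eK,\,\beta)$ with $\beta>1$. This solution has
\begin{gather}
n_1=\frac{(\beta-1+q)(\eE-(1-q)\eK)}{q(1-q)\eK},\qquad
n_2=\frac{(\beta-1)(\eK-\eE)}{q\eK},\nonumber\\
\cD=\frac{4}{\pi^2}\eK(\beta\eK-\eE),\qquad
\kappa=1+\frac1\pi\int_1^\beta\frac{(\eK y-\eE)\,dy}{\sqrt{y(y-1)(y-1+q)}}.
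\label{elc}\end{gather}
At $q=0$ it is the round circle, with $n_1=n_2=(\beta-1)/2$ and $\kappa=\sqrt\beta$. At
$\beta=1$ it becomes the folded string, for which $n_2=0$ and
$n_1=\eE/((1-q)\eK)-1$ increases from $0$ to $\infty$ with $q$.

For $h_2>0$ and $\kappa=3/2$ we define $I_k^{(l)}=\int_{g_k}z^ldz/\sqrt{-AB}$. We
integrate $p\,z^l/\sqrt{AB}$, $l=0,1$, around the upper half plane and take the
imaginary part to get
\begin{equation}
2I_1^{(0)}=3I_2^{(0)},\qquad 3I_2^{(1)}-2I_1^{(1)}=2\pi.
\label{per}\end{equation}
In the variable $\int d\sigma/(\mu_2-\mu_1)$ the two motions (\ref{sep}) decouple and
have periods $I_k^{(0)}$. Hence (\ref{per}) says that, for any initial point, $\mu_1$
makes two oscillations and $\mu_2$ makes three while $\sigma$ increases by $2\pi$.
Each of $X_1,X_2$ then changes sign twice, so the curve closes and is a lowest-mode
solution. We call it the \emph{three-lobed solution}. Its $c_1,c_2$ are fixed by
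$\int_{g_k}P\,dz/\sqrt{-AB}=0$, and the relative phase of the two oscillations is
arbitrary. At $h_1=0$ it reduces to the equal-spin profile of \cite{LK,TT}.

We join the two cases into one family $\mathcal{F}$, labelled by $h\ge0$ and
$\vartheta>1$:
\begin{equation}
h_1=h,\qquad \kappa=\min(\vartheta,\tfrac32),\qquad h_2=\max(\vartheta-\tfrac32,0).
\label{fam}\end{equation}
To see how the moments vary in $\mathcal{F}$ we first show that, for any $\kappa$ and
each open gap $g_i$,
\begin{equation}
\gamma_i\equiv-\frac12\,\pa_z\ln|\Delta|\Big|_{z=c_i}>\frac{1}{2(c_i+\ell)}>0.
\label{gam}\end{equation}
The function $R=(z+\ell)\Delta$ is $1+O(z^{-2})$, so $A^2R_z$ is a polynomial of
degree at most three. It has zeros $e_0\in(0,a_1)$, $e_1\in g_1$, $e_2\in g_2$, also
when a gap is closed, and it is positive for $z>b_2$. Now $\im p$ vanishes at the ends
of both gaps, $|R|^{-1/2}$ at the ends of $g_1$, and $|R|^{1/2}$ at the ends of $g_2$.
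Integrating their derivatives over the gap we obtain
\begin{equation}
\int_{g_i}(z-c_i)\,d\rho_i=\int_{g_i}(z-e_i)f_i\,d\rho_i=0,\qquad
d\rho_i=\frac{|z-c_{3-i}|\,dz}{\sqrt{-AB}},
\end{equation}
with the positive weights
\begin{equation}
f_1=\frac{(z-e_0)(e_2-z)}{B\,(c_2-z)(z+\ell)^{3/2}},\qquad
f_2=\frac{(z-e_0)(z-e_1)}{A\,(z-c_1)(z+\ell)^{1/2}}.
\end{equation}
The weight $f_2$ decreases on $g_2$ because $e_0<a_1$ and $e_1\le a_2$. The weight
$f_1$ increases on $g_1$ because $e_2\ge b_1$ and $z+\ell>b_2-z\ge c_2-z$ there.
Consequently $c_1<e_1$ and $e_2<c_2$. In either case $R_z(c_i)>0>R(c_i)$, which is
(\ref{gam}).

To lengthen the $i$-th slit we move the parameters by
\begin{equation}
\delta_iv=\frac{1}{v-c_i}\quad(v=a_j,b_k,c_{3-i}),\qquad
\delta_ic_i=\frac{1}{c_i-c_{3-i}}-\frac12\sum_{v=a_j,b_k}\frac{1}{c_i-v},
\label{low}\end{equation}
and then shift all of them to restore $a_0=0$. A comparison of residues in
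$\delta_i\ln p_z$ shows that (\ref{low}) gives $\delta_ip=-p_z/(z-c_i)$. All the values
$p(v)$ therefore stay fixed, while $p(c_i)$ moves upward by $-p_{zz}(c_i)$. Thus
$\delta_i$ is a positive multiple of $\pa/\pa h_i$. Applying it to
$n_j=\eta_jP(a_j)/A_z(a_j)$ and to $\ell+a_j=\sum b_k-\sum a_l+a_j$, we find
\begin{equation}
\delta_i\ln n_j=\frac{\gamma_i}{c_i-a_j},\qquad
\delta_i(\ell+a_j)=2\gamma_i-\frac{1}{c_i-a_j}.
\label{var}\end{equation}
For $\vartheta<3/2$, raising $\vartheta$ raises $b=b_1=b_2$ at fixed $a_j$ and $c_1$, so
that $\delta\ln n_j=\delta b/(b-a_j)$ and $\delta\ell=2\delta b$.

We conclude that $n_0$ and $n_1$ increase strictly with both $h$ and $\vartheta$,
whereas $n_2$ decreases strictly with $h$ and increases strictly with $\vartheta$. Take
two distinct points with $h\le\tilde h$. They have different $n_1$ if
$\vartheta\le\tilde\vartheta$, and different $n_2$ if $\vartheta\ge\tilde\vartheta$. Hence
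$(n_1,n_2)$ determine $(h,\vartheta)$, and on $\mathcal{F}$ we can define
\begin{equation}
F(n_1,n_2)=b_1+b_2-c_1-c_2,\qquad dF=a_1dn_1+a_2dn_2.
\label{F}\end{equation}
The second relation follows from (\ref{id}) for $h>0$, $\vartheta\ne3/2$. We let
$F(n_1,0)$ be the value of $\cD$ on the folded string. The next section will show in
particular that every pair $n_1\ge n_2>0$ occurs in $\mathcal{F}$.

\section{The minimal-energy solution of the sigma model}

Fix $n_1\ge n_2\ge0$ with $n_1>0$. We will prove that \emph{every closed curve in
$\HH^4$ with}
\begin{equation}
M_{0j}=0\quad(j\ge1),\qquad \mathrm{tr}\,\hat M=n_1+n_2,\qquad \hat M\le n_1\mathbf{1}
\label{con}\end{equation}
\emph{satisfies}
\begin{equation}
\cD[X]\ge F(n_1,n_2).
\label{ineq}\end{equation}
\emph{Up to $O(4)$, equality holds exactly for the members of $\mathcal{F}$ with
moments $n_1,n_2$, or for the folded string if $n_2=0$.}

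The first condition in (\ref{con}) puts the origin in the convex hull of the curve, so
the curve stays within a distance $2\pi\sqrt{\cD}$ of the origin. A minimizing sequence
is therefore bounded in the Sobolev space $H^1$. A subsequence converges weakly and
uniformly, which preserves (\ref{con}), and $\cD$ is weakly lower semicontinuous. Thus
a minimizer $X$ exists. We rotate it so that $\hat M$ is diagonal with nonzero entries
$m_1\ge\dots\ge m_r$, and regard it as a curve in $\HH^r$.

On curves in $\HH^r$ the map $X\mapsto M$ is a submersion at $X$ onto the symmetric
matrices with $\sum\eta_jM_{jj}=1$. To see this, let the symmetric matrix
$\eta\Omega$ annihilate all $\delta M$. Then each $X(\sigma)$ is an eigenvector of
$\Omega$. The eigenvalue is constant by continuity and the curve spans
$\mathbb{R}^{r+1}$, so $\Omega$ is a multiple of the identity. We may therefore use
Lagrange multipliers, and $X$ is a smooth solution of $\cH X=\Omega X$ with
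$\eta\Omega$ symmetric. Averaging $(X_iX_j'-X_jX_i')'$ shows that $\Omega$ commutes
with $M\eta$. After a rotation which preserves $M$ and a shift of $u$ we arrive at
(\ref{neu}).

We first show that $r\le2$ and that only the lowest modes occur. If $m_j<n_1$, we may
transfer a small weight $\epsilon$ from any $m_i$ to $m_j$. By (\ref{id}) this changes
$\cD$ by $\epsilon(a_j-a_i)+O(\epsilon^2)$, so
\begin{equation}
m_j<n_1\quad\Longrightarrow\quad a_j=\max_ia_i .
\label{kkt}\end{equation}
If $r\ge3$, then $m_2<n_1$ since $\mathrm{tr}\,\hat M\le2n_1$, and $a_2=\dots=a_r$ is
the largest of the $a_i$. Eigenvalues of $\cH$ are at most double, so $r\le3$ and one
direction of $\HH^4$ is unused.

Let $\varphi$ be a periodic eigenfunction with eigenvalue $a$ and $\av{\varphi^2}=1$,
orthogonal to all $X_j$. Consider the curve
$(\sqrt{1+\epsilon\varphi^2}\,X,\sqrt\epsilon\,\varphi)$. By the implicit function
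theorem, $O(\epsilon)$ corrections of $X$ and $\varphi$ make its moment matrix
diagonal, with a weight $\epsilon$ moved from any chosen $m_i$ to the new direction.
This curve satisfies (\ref{con}). Eq.~(\ref{id}) with $a_{r+1}=a$ gives
$\delta\cD=\epsilon(a-a_i)+O(\epsilon^2)$, so $a\ge a_i$. Hence $a_1,\dots,a_r$ are
$\Lambda_1,\dots,\Lambda_r$ in some order. The case $r=3$ would require
$\Lambda_2=\Lambda_3$ and is excluded.

If $r=1$, then (\ref{con}) forces $n_2=0$. The curve $X=(\cosh\rho,\sinh\rho)$ obeys
$\rho''=-a_1\sinh\rho\cosh\rho$ and $\rho$ has two zeros, so it is the folded string.
If $r=2$, then $a_1\le a_2$, either by (\ref{kkt}) or by relabelling when
$m_1=m_2=n_1$. So $X$ is a lowest-mode solution.

We next show that a lowest-mode solution with $\kappa>3/2$ is not even a local minimum
of $\cD$ at fixed $M$. This removes the solutions with four or more lobes and the
elliptic solutions outside $\mathcal{F}$. The negative mode will be built at a complex
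value of $z$, which we now locate.

The quartic $A^2\Delta_z$ has one zero in each of $(0,a_1)$, $g_1$, $g_2$ and
$(b_2,\infty)$. Let $d_i$ be the zero in $g_i$. On $g_1$ the function $|\Delta|$ has
its minimum $\zeta_+$ at $d_1$, and on $g_2$ it has its maximum $\zeta_-$ at $d_2$.
For a closed gap $d_i=c_i$, and we put $\zeta_+=\infty$ or $\zeta_-=0$ respectively.
From $\gamma_i>0$ we get $c_1\le d_1$ and $d_2\le c_2$.

For $\zeta>0$ the cubic equation $B+\zeta A=0$ has exactly one negative root $z_0$,
which increases with $\zeta$. Counting roots shows that $\zeta_-<\zeta_+$, and that
between these values the other two roots are $z=v+iy$ and $\bar z$, with $y>0$. As
$\zeta$ increases, $z$ moves from $d_2$ to $d_1$. The sum of the roots gives
$2v=a_1+a_2-z_0+A(z_0)/B(z_0)$, and by partial fractions
\begin{equation}
2\frac{dv}{dz_0}=-\frac{f(b_2)-f(b_1)}{b_2-b_1}<0,\qquad
f(b)=\frac{b(b-a_1)(b-a_2)}{(b-z_0)^2}.
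\end{equation}
Here $f$ is increasing for $b>a_2$, and the quotient is a derivative if $b_1=b_2$. Thus
$c_1<v<c_2$ along the whole path. Since $\re p$ runs from $\kappa>3/2$ to $1$, there is
a point at which
\begin{equation}
\Delta(z)=-\zeta<0,\qquad \re p(z)=\tfrac32,\qquad c_1<v<c_2.
\label{pt}\end{equation}

At this point we use the Floquet solutions (\ref{flo}) to define
\begin{equation}
U_j=\frac{\psi X_j'-\psi'X_j}{z-a_j},\qquad
W_j=\frac{\chi X_j'-\chi'X_j}{z-a_j},\qquad \xi=\psi\bar W+\bar\chi U.
\end{equation}
Eqs.~(\ref{neu}) and (\ref{G})--(\ref{flo}) give
\begin{gather}
U'=\psi X,\qquad W'=\chi X,\qquad X\circ U=-ix\psi,\qquad X\circ W=ix\chi,\nonumber\\
U\circ W=-G\tilde G_z+\tfrac12G'G_z'-\tilde GG_z=-\Delta_z .
\end{gather}
The variation $\xi$ is periodic, because its multiplier is $e^{4\pi i\,\re p}=1$. It is
tangent, $X\circ\xi=0$, because $ix$ is real. It preserves $M$ to first order, because
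\begin{equation}
\xi_iX_j+\xi_jX_i=(U_i\bar W_j+U_j\bar W_i)'.
\end{equation}
Direct differentiation yields
\begin{equation}
(\cH-a_j)\xi_j=2iy(\psi\bar W_j-\bar\chi U_j)-4(\psi\bar\chi)'X_j .
\end{equation}
In $Q(\xi)$ the last term drops out by tangency. The terms containing $W\circ\bar W$
and $U\circ\bar U$ are imaginary, and must cancel since $Q$ is real. What remains is
$Q(\xi)=-4y\,\im(\av G\,\overline{\Delta_z})$. We insert $\av G=P/A$ and
$\Delta_z=2iy\zeta(z-z_0)/A$ to obtain
\begin{align}
Q(\xi)&=\frac{8\zeta y^2}{|A(z)|^2}\,\re[P(z)(\bar z-z_0)]\nonumber\\
&=\frac{8\zeta y^2}{|A(z)|^2}\left[(v-c_1)(v-c_2)(v-z_0)+y^2(v+z_0-c_1-c_2)\right].
\label{neg}\end{align}
Both terms are negative by (\ref{pt}) and $z_0<0<c_1$. So $Q<0$ on the real or the
imaginary part of $\xi$. By the submersion property this vector is tangent to a family
of curves with exactly the same $M$, and by (\ref{id}) they have smaller $\cD$.

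A minimizer with $r=2$ therefore has $\kappa\le3/2$ and belongs to $\mathcal{F}$, with
moments $m_1,m_2$. It remains to show that $m_1=n_1$. Otherwise (\ref{kkt}) gives
$a_1=a_2$, that is $h=0$. We then move into $h>0$ along the level curve of $n_0$. On it
$\vartheta$ decreases, so $m_2$ decreases, and (\ref{F}) gives
$dF=(a_2-a_1)dm_2<0$. For small $h$ the conditions (\ref{con}) still hold, which
contradicts minimality. Thus $(m_1,m_2)=(n_1,n_2)$, and (\ref{ineq}) is proved together
with its equality statement.

Now let $V$ be any configuration of the sigma model with charges (\ref{chg}). In the
gauge $V_0>0$ it defines a curve
$X=(V_0,\re V_1,\im V_1,\re V_2,\im V_2)$ in $\HH^4$. For a unit vector
$\omega\in\mathbb{C}^2$ we have
$\av{(\re\omega^\dagger\vec V)^2}\le\av{|\omega^\dagger\vec V|^2}\le s_1$, where
$\vec V=(V_1,V_2)$. Hence (\ref{con}) holds with $n_k=s_k$. Dropping $\mathcal{B}^2$ in
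(\ref{ham}) we obtain the sharp bound
\begin{equation}
E_1\ge\frac{\la}{2J}\,F\!\left(\frac{S_1}{J},\frac{S_2}{J}\right).
\label{LL}\end{equation}
At equality $\vec V=X_1\omega_1+X_2\omega_2$, where $X$ is a minimizer and $\omega_k$
are unit vectors. For $s_2>0$ the determinant of (\ref{chg}) gives
$|\det(\omega_1,\omega_2)|=1$. The ground states are thus the real solutions of section
2, up to a unitary rotation.

For $S_2=0$ the right side of (\ref{LL}) is $2\la\eK(\eK-\eE)/\pi^2J$. This is the
folded-string energy of \cite{BFST,SR}, where the elliptic parameter $-q/(1-q)$ is
used. A ground state with constant $X_0$ has $u=0$, so it is the round circle with
$\beta\le9/4$. The constant-radii solutions of \cite{ART,SR} therefore lie strictly
above (\ref{LL}), except for $S_1=S_2\le5J/8$ with winding numbers $1$ and $-1$.

\section{The minimal-energy three-spin $(S_1,S_2,J)$ string solution}

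We turn to the full classical bosonic string and write
$(E,S_k,J)=\sqrt\la\,(\cE,\cS_k,\cJ)$, where $\cJ\ge0$ is arbitrary. Consider any closed
string with positive energy density and vanishing non-Cartan $SO(2,4)$ charges. At
global time $t=0$ it is described by curves $X(\sigma)\in\HH^4$ and
$\Theta(\sigma)\in S^5$, with tangent momenta $\Pi$ and $\Pi_S$. The Hamiltonian
constraint determines the energy density $\Pi_t$ through
\begin{equation}
\Pi_t^2/X_0^2=|\Pi|^2+|X'|^2+|\Pi_S|^2+|\Theta'|^2,
\label{vir}\end{equation}
where the norms are those of $\HH^4$ and $S^5$. We choose $\sigma$ so that
$\Pi_t=\nu X_0^2$ with constant $\nu$. Then $\cE=\nu(1+n)$ with
$n=\mathrm{tr}\,\hat M$, and the vanishing of the boost charges $\av{\Pi_tX_j/X_0}$
becomes $M_{0j}=0$. The Killing vector of $J$ has norm at most one, so
$\av{|\Pi_S|^2}\ge\cJ^2$. The average of (\ref{vir}) then gives
\begin{equation}
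\frac{\cE^2}{1+n}\ge\cJ^2+\av{|\Pi|^2}+\cD[X].
\label{ave}\end{equation}

Let $m_1$ be the largest eigenvalue of $\hat M$, and define
\begin{equation}
n_1=\max\left(m_1,\frac{n\cS_1}{\cS_1+\cS_2}\right),\qquad n_2=n-n_1,\qquad
w_k=\frac{\cS_k}{n_k}.
\end{equation}
If $\cS_2=0$, then $n_2=0$ and we set $w_2=w_1$ and $\cS_2^2/n_2=0$. If $\cS_2>0$, then
$n_2>0$, since a string with $\hat M$ of rank one has only one spin. In all cases
$n_1\ge n_2$, the conditions (\ref{con}) hold, and $w_1\le w_2$. Moreover $n_1=m_1$
unless $w_1=w_2$.

We take the first axis along an eigenvector for $m_1$ and split the spin tensor
$\cS_{ij}=\av{X_i\Pi_j-X_j\Pi_i}$ into $\mathbf{k}=(\cS_{12},\cS_{13},\cS_{14})$ and
$\mathbf{l}=(\cS_{34},\cS_{42},\cS_{23})$. Its quadratic invariant, Pfaffian and
operator norm give
\begin{equation}
\mathbf{k}^2+\mathbf{l}^2=\cS_1^2+\cS_2^2,\qquad
\mathbf{k}\cdot\mathbf{l}=\cS_1\cS_2,\qquad |\mathbf{k}|\le\cS_1 .
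\end{equation}
Since $w_1\le w_2$, after a rotation of the last three axes we have
\begin{equation}
w_1\cS_{12}+w_2\cS_{34}=|w_1\mathbf{k}+w_2\mathbf{l}|\ge w_1\cS_1+w_2\cS_2 .
\end{equation}
The left side is $\av{\Pi\cdot\cK}$, where the Killing vector $\cK$ rotates the planes
$12$ and $34$ at the rates $w_1$ and $w_2$. Its norm satisfies
\begin{equation}
\av{|\cK|^2}=w_1^2(M_{11}+M_{22})+w_2^2(M_{33}+M_{44})\le w_1^2n_1+w_2^2n_2 .
\label{kil}\end{equation}
The Cauchy-Schwarz inequality now gives
$\av{|\Pi|^2}\ge\cS_1^2/n_1+\cS_2^2/n_2$. Combining this with (\ref{ave}) and
(\ref{ineq}) we obtain
\begin{equation}
\cE^2\ge\Phi\equiv(1+n_1+n_2)\left[\cJ^2+\frac{\cS_1^2}{n_1}+\frac{\cS_2^2}{n_2}
+F(n_1,n_2)\right].
\label{phi}\end{equation}
Thus the one-loop function $F$ bounds the string energy at every value of $\la/J^2$.

We minimize $\Phi$ over $n_1\ge n_2>0$, or over $n_1$ alone if $\cS_2=0$. By the
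compactness argument of section 3, $F$ is lower semicontinuous and tends to infinity
with $n$, so a minimum exists. There the moments of the curve can be varied freely,
with $\delta\cD=\sum a_k\delta n_k$ to first order. If a variation makes $n_2>n_1$ we
exchange the two labels, which does not increase $\sum\cS_k^2/n_k$. Stationarity then
requires $w_k^2=w_0^2+a_k$, where $w_0=\sqrt\Phi/n_0$. Substituting this back into
$\Phi$ and using (\ref{ell}) we find
\begin{equation}
w_j^2=\cJ^2+\ell+a_j,\qquad j=0,1,2.
\label{w}\end{equation}

The minimum is attained by an actual string. In the complex embedding coordinates $Y_j$
of $AdS_5$, with an angle $\phi$ on a great circle of $S^5$, take
\begin{equation}
Y_j=X_j(\sigma)e^{iw_j\tau},\qquad \phi=\cJ\tau .
\label{rig}\end{equation}
By (\ref{neu}) and (\ref{w}) we have $Y_j''-\ddot Y_j=(u+w_0^2)Y_j$, which is the
conformal-gauge equation of motion. The mixed Virasoro constraint holds because $X$ is
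real. The other constraint is then independent of $\sigma$, and its average
$\cJ^2+\cD-\sum\eta_jw_j^2n_j$ vanishes by (\ref{ell}). The non-Cartan charges vanish
because $M$ is diagonal, and the Cartan charges are $\cE=w_0n_0$ and $\cS_k=w_kn_k$.

The equations $\cS_k=w_kn_k$ have only one solution in $\mathcal{F}$. Indeed
(\ref{var}) gives
\begin{equation}
\delta_i\ln(w_jn_j)=\frac{\gamma_i(c_i+\ell+\cJ^2)-\frac12}{(c_i-a_j)\,w_j^2},
\end{equation}
whose numerator is positive by (\ref{gam}). In the elliptic region both $w_j$ and $n_j$
increase with $b$. So $(\cS_1,\cS_2)$ have the same monotonicity in $(h,\vartheta)$ as
$(n_1,n_2)$, and the uniqueness argument of section 2 applies. For the folded string
$\cS_1=n_1\sqrt{\cJ^2+\alpha^2}$ increases with $q$.

We have thus proved the main result. \emph{For all $S_1\ge S_2>0$ and $J\ge0$ there is
exactly one point $(h,\vartheta)$ of the family (\ref{fam}) at which}
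\begin{equation}
S_k=n_k\sqrt{J^2+\la(\ell+a_k)},\qquad k=1,2,
\label{spin}\end{equation}
\emph{with $\ell$ and $n_k$ given by (\ref{ell}) and (\ref{mom}). Every classical closed
string with these spins satisfies}
\begin{equation}
E\;\ge\;(1+n_1+n_2)\sqrt{J^2+\la\ell}\,,
\label{main}\end{equation}
\emph{and the rigid strings (\ref{rig}) saturate this bound. For $S_2=0$ the same holds
with the folded string.}

Up to isometries there are no other minimizers. Equality requires that $X$ saturate
(\ref{ineq}), that $\Pi=\cK$, and that the string be point-like on the great circle of
$S^5$. For $S_2>0$ the vector $\cK$ must also be normal to the plane of the curve. This
follows from equality in (\ref{kil}) if $w_1<w_2$, and from $\cS_1=\cS_2$ if
$w_1=w_2$. These are the initial data of (\ref{rig}).

The ground state changes from elliptic to three-lobed on the curve $\kappa=3/2$, which
is given explicitly by (\ref{elc}) and (\ref{spin}). For equal spins this means
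$\beta=9/4$ and $\ell=5/2$. The circular string of \cite{FT2} is therefore the ground
state precisely when
\begin{equation}
S_1=S_2\le\frac58\sqrt{J^2+\frac72\la}\,.
\end{equation}
Above this value the three-lobed string is the ground state, which proves the proposal
of \cite{TT} and fixes its range of validity.

We finally evaluate the minimal energy in three limits, using
$\cE-\cS_1-\cS_2=w_0-\sum_ka_kn_k/(w_0+w_k)$. At large $J$ we have
$n_k=s_k[1-(\ell+a_k)/2\cJ^2+\cdots]$, and (\ref{F}) gives the one-loop and two-loop
terms
\begin{equation}
E=J+S_1+S_2+\frac{\la}{2J}F
-\frac{\la^2}{8J^3}\left(\ell^2+s_1a_1^2+s_2a_2^2\right)+\cdots,
\end{equation}
where all functions are evaluated at $n_k=s_k$.

For small moments (\ref{elc}) gives $q\simeq2(n_1-n_2)$ and $a_{1,2}\simeq1\mp q/2$,
so that $F=n_1+n_2-\frac12(n_1-n_2)^2+\cdots$. At $J=0$ the minimum of (\ref{phi}) is
then
\begin{equation}
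\cE^2=2(\cS_1+\cS_2)+\frac32(\cS_1+\cS_2)^2+2\cS_1\cS_2+\cdots,
\end{equation}
in agreement with the perturbative solution of \cite{Mur}.

For large spins at $J=0$ we let $h_2\to\infty$ at fixed $h$, and evaluate $p$ by
matching two asymptotic regions. Here $b_2=L^2$ is large and $a_1,a_2,b_1$ are
exponentially small. Near the origin the second slit acts as an infinite wall at
$\re p=3/2$, so $2\cos2\pi p$ becomes a cubic polynomial $2-CA(z)$. The gap at
$p=1/2$ is closed, so one critical value of $A$ is $4/C$. The other is $A(c_1)$, and
their product is $-[a_1a_2(a_2-a_1)]^2/27$. Eq.~(\ref{mom}) then gives
$n_0n_1n_2\simeq Cc_2^3/108$, while $n_2/n_1$ covers $(0,1]$ as $h$ varies. For
$b_1\ll z\ll L^2$, integrating (\ref{dp}) down from $b_2$ gives
\begin{equation}
\im p\simeq L-\frac{c_2}{2L}\ln\frac{4L^2}{z}.
\end{equation}
This must agree with $\frac{1}{2\pi}\ln(Cz^3)$, so $c_2\simeq3L/\pi$ and
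$C\simeq e^{2\pi L}/(4L^2)^3$. Since $w_j\simeq L$ and $\sum a_kn_k\simeq c_2$, we have
$\cE-\cS_1-\cS_2\simeq L-3/(2\pi)$ and $\cE\cS_1\cS_2\simeq e^{2\pi L}/(256\pi^3)$.
Therefore
\begin{equation}
E-S_1-S_2=\frac{\sqrt\la}{2\pi}
\left[\ln\frac{256\pi^3S_1S_2(S_1+S_2)}{\la^{3/2}}-3\right]+\cdots .
\label{big}\end{equation}
For $S_1=S_2$ this is eq.~(1.12) of \cite{TT}. For $S_1/S_2=1+\varrho$ at fixed $S_2$ it
exceeds the equal-spin value by
$\frac{\sqrt\la}{2\pi}\ln[\frac12(1+\varrho)(2+\varrho)]$. This is the prediction in
eq.~(1.5) of \cite{FRZ}, with the strong-coupling cusp anomaly $\sqrt\la/\pi$.

\section{Conclusion}

We have found the classical ground state of the $(S_1,S_2,J)$ sector for all values of
the spins. A single inequality (\ref{ineq}) for closed curves in hyperbolic space gives
both the one-loop bound (\ref{LL}) and the exact string bound (\ref{main}). Of the two
$AdS_5$ solutions recovered from the sigma model in \cite{SR}, the folded one is always
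a ground state, while the constant-radii one is a ground state only on a segment of the
line $S_1=S_2$. Everywhere else the minimum is an elliptic or a three-lobed string.

The transition between these two occurs where the elliptic string acquires the negative
mode (\ref{neg}). It explains why the solution that continues the flat-space Regge
trajectory does not show logarithmic growth at large spin, and it supplies the string
counterpart (\ref{big}) of the Bethe ansatz result for unequal spins.

Our statements are classical. For $S_1\ne S_2$ the three-lobed ground states have a free
relative phase, and it would be interesting to see how this degeneracy appears in the
quantum spectrum. The bound (\ref{main}) remains valid when further $S^5$ spins are
present, but we have not determined the sharp bound in that case.

\end{document}
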